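\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Least prime factors and Toeplitz subshifts]
{Least prime factors and the prime number theorem for Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37A44, 11N05, 11N13}
\keywords{prime number theorem, Toeplitz systems, least prime factor, almost primes}

\begin{abstract}
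Fr\k{a}czek, Kanigowski and Lema\'nczyk showed that averages along primes, or along $l$-almost primes, may diverge in a regular Toeplitz subshift, and found a sharp rate of regularity which forces convergence. We give short proofs of both results. Their inductive counterexample is replaced by a formula in terms of the least prime factor.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a homeomorphism of a compact metric space $X$. The system $(X,T)$ \emph{satisfies a prime number theorem} (PNT) if, for all $f\in C(X)$ and all $y\in X$, the averages
\begin{equation}\label{eq:pnt}
\frac1{\pi(N)}\sum_{p\leq N}f(T^py)
\end{equation}
converge as $N\to\infty$. Here $p$ runs over the set $\PP$ of primes and $\pi(N)=\#(\PP\cap[1,N])$. For a rotation on $m$ points this is the prime number theorem in arithmetic progressions (see e.g.\ \cite{Sel}), which we use in the following form. If $g:\Z\to\C$ is $m$-periodic and $\varphi$ is Euler's function, then
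\begin{equation}\label{eq:ap}
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\leq N}g(p)
=\frac1{\varphi(m)}\sum_{\substack{0\leq a<m\\(a,m)=1}}g(a).
\end{equation}

By theorems of Bourgain \cite{Bo} and Wierdl \cite{Wi}, the averages \eqref{eq:pnt} converge almost everywhere for each invariant measure. At individual points they may diverge, even in strictly ergodic systems of zero entropy. In fact, such systems can follow any prescribed pattern along a set of zero Banach density, see \cite{Pa1}, \cite{Pa2} and \cite{KLMPR}. Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL} studied the question in a much narrower class, which we now describe.

Let $\mathcal A$ be a finite alphabet and $S$ the left shift on $\mathcal A^\Z$, with the metric $d(y,z)=2^{-\inf\{|i|:\,y(i)\neq z(i)\}}$. For $x\in\mathcal A^\Z$, write $X_x$ for its orbit closure and put
\[
\Per_m(x):=\{a\in\Z:\ x\text{ is constant on }a+m\Z\}.
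\]
The sequence $x$ is \emph{Toeplitz} if $\bigcup_t\Per_{n_t}(x)=\Z$ for some positive integers $n_t\mid n_{t+1}$. It is \emph{regular} if, in addition, the density of $\Per_{n_t}(x)$ tends to $1$. The Toeplitz subshifts $(X_x,S)$ are the minimal symbolic almost 1-1 extensions of odometers, and the regular ones are strictly ergodic \cite{JK}, \cite{Do}. A factor map from $X_x$ onto the odometer $\varprojlim\Z/n_t\Z$ splits $X_x$, for each $t$, into a \emph{tower} $E^t$ of clopen sets $E^t_j$, $j\in\Z/n_t\Z$, with $SE^t_j=E^t_{j+1}$. As in \cite{FKL}, set
\[
\delta(E^t):=\sum_{0\leq j<n_t}\diam E^t_j.
\]
Regularity then amounts to $\delta(E^t)=o(n_t)$, see Lemma~\ref{lem:tower}. Our purpose is to give simple proofs of the two main theorems of \cite{FKL}.

\begin{thma}
There is a regular Toeplitz sequence $x\in\{0,1\}^\Z$ such that $(X_x,S)$ does not satisfy a PNT. The averages \eqref{eq:pnt} of the zero coordinate diverge at the point $x$ itself.
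\end{thma}

\begin{thmb}
If a minimal symbolic almost 1-1 extension of an odometer has the property
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{\delta(E^t)}{\varphi(n_t)}=0,
\end{equation}
then it satisfies a PNT, and the averages \eqref{eq:pnt} converge uniformly in $y$.
\end{thmb}

Like the examples of \cite{FKL}, ours shows that \eqref{eq:speed} is sharp. In Appendix~\ref{app:tower} we check that it satisfies
\begin{equation}\label{eq:sharp}
\frac14\leq\frac{\delta(E^t)}{\varphi(n_t)}\leq\frac34.
\end{equation}

In \cite{FKL}, Theorem~A is proved by filling the holes of a periodic word in stages. Four conditions are carried through the induction. The main work is to show that, after each stage, many reduced residues and at least half of the primes below the period still lie in holes. Kasprzak \cite{Ka} later adapted this scheme to averages along $k$-th powers.

We keep the idea of \cite{FKL} that the holes should lie in the reduced residue classes, but we let the sieve of Eratosthenes do the filling: the symbol at $n$ depends on the least prime factor of $n$. Distinct primes are reached at distinct steps of the sieve, so their symbols can be chosen independently. This removes both the induction and the estimates (Section~\ref{s:A}). The device of letting a symbol depend only on the step at which it is filled goes back to Oxtoby \cite{Ox}, and Toeplitz sequences defined by divisibility conditions are familiar from the theory of $\mathcal B$-free numbers, see e.g.\ \cite{Ke}.

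Our proof of Theorem~B (Section~\ref{s:B}) rests on periodic approximation, as do the proof in \cite{FKL} and its polynomial variant in \cite[Section~4]{Ka}. The simplification is to test on Lipschitz functions. Then $\delta(E^t)/\varphi(n_t)$ bounds the error directly, and there is no need to count holes or to recode the sequence.

Both theorems are extended in \cite{FKL} to the set $\PP_l$ of products of $l$ primes, not necessarily distinct. Put $\PP_l^N:=\PP_l\cap[1,N]$ and $\pi_l(N):=\#\PP_l^N$. A system \emph{satisfies a P$_l$NT} if the averages $\pi_l(N)^{-1}\sum_{n\in\PP_l^N}f(T^ny)$ converge for all $f\in C(X)$ and $y\in X$. We prove these extensions in Sections~\ref{s:Al} and~\ref{s:Bl}, with a single counterexample for all $l$. The only further input is Landau's formula \cite[\S56]{La}:
\begin{equation}\label{eq:landau}
\pi_l(N)\sim\frac{N}{\log N}\,\frac{(\log\log N)^{l-1}}{(l-1)!}\qquad(N\to\infty).
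\end{equation}

No result of \cite{FKL} is used in the proofs. Our example lies over the odometer $\prod_p\Z/p\Z$, whereas the method of \cite{FKL} leaves some choice of odometer. We do not revisit the counterexample along squares or the Sturmian systems considered there.

\section{A regular Toeplitz subshift in which a PNT fails (proof of Theorem~A)}\label{s:A}

For $|n|\geq2$ let $q(n)$ be the least prime factor of $n$. Given any function $c:\PP\to\{0,1\}$, define $x\in\{0,1\}^\Z$ by
\begin{equation}\label{eq:x}
x(n):=\begin{cases}
c(q(n))&\text{if }n\equiv2\pmod 5,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The congruence keeps $n$ away from $\pm1$, which have no prime factor.

Let $p_1<p_2<\ldots$ be the primes. For $t\geq3$ put
\[
n_t:=p_1p_2\cdots p_t,\qquad
U_t:=\{n\in\Z:\ n\equiv2\ (\mathrm{mod}\ 5),\ (n,n_t)=1\}.
\]

\begin{Lemma}\label{lem:reg}
For every $c$ we have $\Z\setminus U_t\subset\Per_{n_t}(x)$, and $x$ is a regular Toeplitz sequence.
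\end{Lemma}

\begin{proof}
Let $n\notin U_t$. If $n\not\equiv2\pmod5$, then $x$ vanishes on $n+n_t\Z$, because $5\mid n_t$. Otherwise $q(n)\leq p_t$. In this case all elements of $n+n_t\Z$ are congruent to $2$ modulo $5$ and have least prime factor $q(n)$, so $x$ is again constant on $n+n_t\Z$.

Only $\pm1$ are coprime to every $n_t$, so $\bigcap_tU_t=\emptyset$ and $x$ is Toeplitz. The density of $U_t$ is at most $\varphi(n_t)/n_t=\prod_{i\leq t}(1-1/p_i)$, which tends to $0$ since $\sum_p1/p=\infty$. Hence $x$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take integers $1=N_1<N_2<\ldots$ with $\pi(N_{k-1})=o(\pi(N_k))$, for instance $N_k=k!$. For $N_{k-1}<p\leq N_k$ set
\begin{equation}\label{eq:c}
c(p):=e_k,\quad\text{where }e_k=0\text{ for even }k\text{ and }e_k=1\text{ for odd }k.
\end{equation}
Since $q(p)=p$, for these primes $x(p)=e_k\mathbf 1_{2+5\Z}(p)$. Therefore, by \eqref{eq:ap},
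\[
\frac1{\pi(N_k)}\sum_{p\leq N_k}x(p)
=\frac{e_k}{\pi(N_k)}\sum_{p\leq N_k}\mathbf 1_{2+5\Z}(p)+o(1)
=\frac{e_k}4+o(1).
\]
The right-hand side has no limit. The left-hand side is the average \eqref{eq:pnt} of $f(y)=y(0)$ at the point $x$, which is a regular Toeplitz sequence by Lemma~\ref{lem:reg}.
\end{proof}

\section{One Toeplitz subshift in which every P$_l$NT fails}\label{s:Al}

We need the analogue of \eqref{eq:ap} for almost primes. It is well known (cf.\ \cite[Lemma~3.1]{FKL}), and we include a proof.

\begin{Lemma}\label{lem:apl}
For every $l\geq1$ and every $m$-periodic $g:\Z\to\C$,
\begin{equation}\label{eq:apl}
\lim_{N\to\infty}\frac1{\pi_l(N)}\sum_{n\in\PP_l^N}g(n)
=\frac1{\varphi(m)}\sum_{\substack{0\leq a<m\\(a,m)=1}}g(a).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:ap} we may assume $l\geq2$. A given prime divides at most $\pi_{l-1}(N)$ elements of $\PP_l^N$, and $\pi_{l-1}(N)=o(\pi_l(N))$ by \eqref{eq:landau}. So \eqref{eq:apl} holds for the indicator of any class not coprime to $m$. It also holds for $g=1$. By linearity, it remains to treat $g=\mathbf 1_{a+m\Z}-\mathbf 1_{b+m\Z}$ with $(ab,m)=1$, for which the right-hand side is $0$.

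For each integer $u$ we have $\sum_{p\leq K}g(up)=o(\pi(K))$. Indeed, the sum vanishes if $(u,m)>1$, and \eqref{eq:ap} gives the claim if $(u,m)=1$. Only the residue of $u$ modulo $m$ matters, so for each $\vep>0$ there is $C$ such that
\[
\Big|\sum_{p\leq K}g(up)\Big|\leq\vep\pi(K)+C\quad\text{for all }u\text{ and }K.
\]
Each $n\in\PP_l^N$ is uniquely a product $up$ with $u\in\PP_{l-1}^N$ and $p$ a prime in $[u^+,N/u]$, where $u^+$ is the largest prime factor of $u$. A sum over such an interval is empty or is a difference of two sums as above. Hence
\[
\Big|\sum_{n\in\PP_l^N}g(n)\Big|
\leq\sum_{u\in\PP_{l-1}^N}\big(2\vep\pi(N/u)+2C\big)
\leq2\vep l\,\pi_l(N)+2C\pi_{l-1}(N).
\]
The last step holds because $\sum_u\pi(N/u)$ counts the pairs $(u,p)$ with $up\leq N$, and each element of $\PP_l^N$ comes from at most $l$ pairs. Divide by $\pi_l(N)$, let $N\to\infty$, and then let $\vep\to0$.
\end{proof}

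\begin{Th}\label{thm:Al}
If $(N_k)$ grows fast enough, then the regular Toeplitz subshift given by \eqref{eq:x} and \eqref{eq:c} does not satisfy a P$_l$NT for any $l\geq1$.
\end{Th}

\begin{proof}
By \eqref{eq:apl} with $m=N_{k-1}!$, every sufficiently large $N_k$ satisfies
\[
\#\{n\in\PP_l^{N_k}:\ q(n)\leq N_{k-1}\}\leq\pi_l(N_k)/k\quad\text{for }l=1,\ldots,k.
\]
All other $n\in\PP_l^{N_k}$ have $N_{k-1}<q(n)\leq N_k$, so $x(n)=e_k\mathbf 1_{2+5\Z}(n)$. For each fixed $l$, \eqref{eq:apl} with $m=5$ now gives
\[
\frac1{\pi_l(N_k)}\sum_{n\in\PP_l^{N_k}}x(n)=\frac{e_k}4+o(1).\qedhere
\]
\end{proof}

\section{Systems with thin towers satisfy a PNT (proof of Theorem~B)}\label{s:B}

Theorem~B is the special case of the next statement in which the covers are the towers $E^t$.

\begin{Th}\label{thm:B}
Let $T$ be a homeomorphism of a compact metric space $X$. Suppose that for every $\vep>0$ there are $m\geq1$ and a cover of $X$ by sets $E_j$, $j\in\Z/m\Z$, such that
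\[
TE_j=E_{j+1}\quad\text{and}\quad\sum_{0\leq j<m}\diam E_j<\vep\varphi(m).
\]
Then, for every $f\in C(X)$, the averages \eqref{eq:pnt} converge uniformly in $y$.
\end{Th}

\begin{proof}
Real $1$-Lipschitz functions span a dense subspace of $C(X)$, and averaging does not increase the supremum norm. So we may assume that $f$ is real and $1$-Lipschitz. Fix $\vep>0$ and a corresponding cover. The sequences $g(j):=\inf_{E_j}f$ and $h(j):=\diam E_j$ are $m$-periodic, and
\begin{equation}\label{eq:sandwich}
g(j+n)\leq f(T^ny)\leq g(j+n)+h(j+n)\quad\text{for }y\in E_j,\ n\in\Z.
\end{equation}
Average over the primes $n\leq N$ and apply \eqref{eq:ap}. The averages of $g(j+n)$ tend to some number $L_j$. Those of $h(j+n)$ tend to a number not exceeding $\varphi(m)^{-1}\sum_{0\leq i<m}h(i)<\vep$. There are only $m$ values of $j$, so for all large $N$,
\begin{equation}\label{eq:close}
\Big|\frac1{\pi(N)}\sum_{p\leq N}f(T^py)-L_j\Big|<\vep\quad\text{for all }j\text{ and all }y\in E_j.
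\end{equation}
Thus the averages form a uniformly Cauchy sequence.
\end{proof}

\section{The same systems satisfy every P$_l$NT}\label{s:Bl}

\begin{Th}\label{thm:Bl}
Under the hypothesis of Theorem~\ref{thm:B}, and in particular under that of Theorem~B, a P$_l$NT holds for every $l\geq1$. The convergence is uniform in $y$, and the limit does not depend on $l$.
\end{Th}

\begin{proof}
Again take $f$ real and $1$-Lipschitz. Average \eqref{eq:sandwich} over $n\in\PP_l^N$ and apply \eqref{eq:apl}. The right-hand sides of \eqref{eq:ap} and \eqref{eq:apl} agree, so the new averages satisfy \eqref{eq:close} with the same numbers $L_j$. For large $N$ they are therefore uniformly within $2\vep$ of the averages along primes.
\end{proof}

\begin{Remark}
Let $P$ be a polynomial with integer coefficients, and let $\rho(m)$ be the size of the largest fibre of $P:\Z/m\Z\to\Z/m\Z$. The sequence $P(n)$ visits each class modulo $m$ with a limiting frequency of at most $\rho(m)/m$. So the proof of Theorem~\ref{thm:B} applies to the averages $N^{-1}\sum_{n\leq N}f(T^{P(n)}y)$, with $m/\rho(m)$ in place of $\varphi(m)$. Together with Lemma~\ref{lem:tower}(i), this recovers the polynomial ergodic theorem \cite[Theorem~6.8]{FKL}.
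\end{Remark}

\appendix
\section{The towers of the example}\label{app:tower}

It remains to verify \eqref{eq:sharp}. Part (i) of the following lemma is \cite[Lemma~A.1]{FKL}, and part (ii) is standard, cf.\ \cite{Wil}. We prove both.

\begin{Lemma}\label{lem:tower}
Let $x$ be a Toeplitz sequence and $m\geq1$. Suppose that $U:=\Z\setminus\Per_m(x)$ consists of $s$ classes modulo $m$. Let $E_j$ be the closure of $\{S^{j+km}x:k\in\Z\}$.
\begin{enumerate}
\item[(i)] We have $s\leq\sum_{0\leq j<m}\diam E_j\leq3s$.
\item[(ii)] If $U+j\neq U$ for $0<j<m$, then $E_0,\ldots,E_{m-1}$ are pairwise disjoint.
\end{enumerate}
\end{Lemma}

The closed sets $E_j$ cover $X_x$ and satisfy $SE_j=E_{j+1}$, so in case (ii) they form a tower with clopen levels. Conversely, since the orbit of $x$ is dense, every such tower of height $m$ consists of the sets $E_j$.

\begin{proof}
(i) The $i$-th coordinate is non-constant on $E_j$ exactly when $i+j\in U$. Hence
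\[
\mathbf 1_U(j)\leq\diam E_j\leq\sum_{i\in\Z}2^{-|i|}\mathbf 1_U(i+j),
\]
and it suffices to sum over $0\leq j<m$.

(ii) If $y\in E_j$, then $\Per_m(y)\supset\Per_m(x)-j$. By minimality $x\in X_y$, so in the same way $\Per_m(x)$ contains a translate of $\Per_m(y)$. Counting classes modulo $m$, we get $\Per_m(y)=\Per_m(x)-j$. Thus $y$ determines $j$ modulo $m$.
\end{proof}

\begin{Prop}
Let $x$ be the sequence from the proof of Theorem~A or of Theorem~\ref{thm:Al}, and let $n_t=p_1\cdots p_t$, $t\geq3$. Then $(X_x,S)$ is an almost 1-1 extension of $\varprojlim\Z/n_t\Z$ and \eqref{eq:sharp} holds. In particular, $\delta(E^t)=o(n_t)$.
\end{Prop}

\begin{proof}
Let $a\in U_t$ and let $p>p_t$ be prime. By the Chinese remainder theorem, some $n\in a+n_t\Z$ is divisible by $p$ and by no prime strictly between $p_t$ and $p$. Then $x(n)=c(p)$. Since $c$ takes both values at arbitrarily large primes, $a\notin\Per_{n_t}(x)$. With Lemma~\ref{lem:reg}, this gives $\Z\setminus\Per_{n_t}(x)=U_t$, a union of $\varphi(n_t)/4$ classes modulo $n_t$.

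For each prime $p\mid n_t$, the image of $U_t$ in $\Z/p\Z$ is a non-empty proper subset, so no non-zero translation preserves it. Hence $U_t+j=U_t$ implies $n_t\mid j$. Lemma~\ref{lem:tower} now provides towers $E^t$ of heights $n_t$ which satisfy \eqref{eq:sharp}. As $E^{t+1}_j\subset E^t_j$, they define a factor map onto the odometer. Its fibre $\bigcap_tE^t_0$ equals $\{x\}$, because every point of $E^t_0$ agrees with $x$ outside $U_t$.
\end{proof}

\begin{Remark}
The modulus $5$ in \eqref{eq:x} can be replaced by any prime $r\geq5$, with $t$ so large that $r\mid n_t$. The averages at the times $N_k$ become $e_k/(r-1)+o(1)$, and $\delta(E^t)/\varphi(n_t)\leq3/(r-1)$. So no positive upper bound on this ratio can take the place of \eqref{eq:speed} in Theorem~B.
\end{Remark}

\end{document}
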